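\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lap}{Lap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dep}{dep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{One-Shot Perturbation for Online Combinatorial Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

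\begin{document}
\maketitle

\begin{abstract}
We settle whether follow-the-perturbed-leader (FTPL) can attain the minimax regret in online combinatorial optimization with full information, a question of Neu and Bart\'ok. When an action consists of at most $k$ out of $d$ items, the known general guarantees for FTPL exceed the minimax regret by a factor of $\sqrt k$. We
\begin{enumerate}
\item Remove this factor for every matroid and, at the price of a factor $\log k$, for shortest paths in every directed acyclic graph. The same improvement holds under semi-bandit feedback. For paths we use Laplace noise whose scale varies from edge to edge in a dyadic pattern.
\item Prove that the factor cannot be removed in general. On a suitable family of actions, FTPL has regret $\Omega(k^{3/2}\sqrt{T\log d})$ over $T$ rounds for \emph{every} perturbation chosen independently of the losses, even one that is correlated across items, varies with time, and is designed for that family. This matches the known upper bound.
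\end{enumerate}
Our starting point is the threshold argument behind the one-shot private top-$k$ mechanism of Dwork, Su and Zhang, which we extend from $k$-subsets to constrained families.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Online combinatorial optimization} is the problem of repeatedly choosing a structured set, such as a route or a spanning tree, before its cost is known. There are $d$ items and a family $\X$ of subsets of $[d]$, the largest of which has $k$ items. We identify sets with their indicator vectors. Losses $\ell_1,\dots,\ell_T\in[0,1]^d$ are fixed in advance. In round $t$ the learner picks $x_t\in\X$ and pays $\ip{x_t}{\ell_t}$. It then sees all of $\ell_t$ (\emph{full information}) or only the entries in $x_t$ (\emph{semi-bandit feedback}). With $L_t=\ell_1+\dots+\ell_t$, its \emph{regret} is
\[
\Reg:=\E\sum_{t=1}^T\ip{x_t}{\ell_t}-\min_{x\in\X}\ip{x}{L_T}.
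\]

For $d\ge 2k$ and large $T$, the minimax regret over all such families has order $k\sqrt{T\log(d/k)}$ with full information and $\sqrt{kdT}$ with semi-bandit feedback~\cite{KWK10,ABL14}. The algorithms that attain these rates solve a convex program over the convex hull of $\X$ in each round.

\emph{Follow-the-perturbed-leader} (FTPL)~\cite{Han57,KV05} is much simpler. It adds noise to the cumulative losses and solves the offline problem, so that a learner choosing routes needs only a shortest-path routine. Neu and Bart\'ok~\cite{NB16} proved that FTPL has regret $O(k^{3/2}\sqrt{T\log(ed/k)})$ with full information and $O(k\sqrt{dT\log(ed/k)})$ with semi-bandit feedback. They left open whether the extra factors can be removed, by a more elaborate perturbation or by a finer analysis.

Gaussian~\cite{CH15} and random-walk~\cite{DLN15} perturbations give the same general dependence on $k$. Cohen and Hazan~\cite{CH15} also prove a lower bound for their particular perturbation. The extra $\sqrt k$ is known to be unnecessary for some special families, most notably the family of all $k$-subsets~\cite{CH15,Zhan25,ChenHonda25}. To our knowledge it had not been removed for shortest paths, and no result ruled out an optimal perturbation for every family.

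\paragraph{Contributions.}
Our first result covers spanning trees and shortest paths. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:upper}
With suitable scales, FTPL with independent Laplace noise (Algorithm~\ref{algo:ftpl}) has the following regret.
\begin{enumerate}
\item[(a)] If $\X$ consists of the bases of a matroid of rank $k$, then
\[
\Reg\le 2k\sqrt{T\log(ed/k)}\quad\text{and}\quad \Reg\le 3\sqrt{kdT\log(ed/k)}
\]
with full information and with semi-bandit feedback, respectively.
\item[(b)] If $\X$ consists of the source--sink paths of a directed acyclic graph with $d$ edges, the longest having $k$ edges, then the corresponding bounds are
\[
\Reg\le 3k\log_2(2k)\sqrt{T\log(ed)}\quad\text{and}\quad \Reg\le 4\log_2(2k)\sqrt{kdT\log(ed)}.
\]
\end{enumerate}
\end{theorem}

The minimax lower bounds already hold for the family that picks one item from each of $k$ groups, which is both a matroid and a path family. So the first bound is optimal up to a constant as a function of $k,d,T$, and the others are optimal up to logarithmic factors.

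Our second result shows that no perturbation does this for all families. We allow the noise as much freedom as possible.

\begin{definition}\label{def:ftpl}
A full-information algorithm is a \emph{perturbed-leader algorithm} if its random seed determines vectors $Z_1,\dots,Z_T\in\R^d$ such that $x_t$ always minimizes $\ip{x}{L_{t-1}+Z_t}$ over $x\in\X$. The seed is independent of the losses. The joint law of the $Z_t$ is otherwise arbitrary and may depend on $\X$ and $T$. Ties may be broken by any function of the seed and the past losses.
\end{definition}

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ with the following property. For even $k\ge200$ and $d\ge k^{40}$ there are two families $\X_1,\X_2$ of $k$-subsets of $[d]$ such that, for every $T\ge4k\log d$:
\begin{enumerate}
\item[(a)] Every perturbed-leader algorithm on $\X_1$ has $\Reg\ge c\,k^{3/2}\sqrt{T\log d}$ on some loss sequence.
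\item[(b)] Every perturbed-leader algorithm on $\X_2$ has $\Reg\ge c\,k^{5/4}\sqrt{T}$ on some loss sequence. Moreover, $\X_2$ has a description of size polynomial in $d$ from which any linear function can be minimized over it in polynomial time.
\end{enumerate}
\end{theorem}

Part (a) matches the upper bound of~\cite{NB16} up to a constant. Part (b) shows that a polynomial loss persists when the offline problem is easy. We have not optimized the constants 200 and 40.

\subsection{Description of Our Approach}

\paragraph{The one-shot mechanism.}
Dwork, Su and Zhang~\cite{DSZ15} add Laplace noise to $d$ counts and report the set of the $k$ smallest. They show that noise of order $\sqrt k$, up to logarithms, hides a unit change in all the counts at once. Their proof conditions on the selection threshold. Each item is then selected with a probability given by the Laplace distribution function, whose derivative is at most proportional to its value. The effect of a change is thereby charged to the $k$ selected items rather than to all $d$.

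The mechanism is one round of FTPL on the family of all $k$-subsets, and one round of losses changes every count by at most one. We apply the same argument to other families.

\begin{algorithm}[ht]
\caption{FTPL with item-dependent Laplace scales}\label{algo:ftpl}
\begin{algorithmic}[1]
\REQUIRE family $\X$, scales $a_1,\dots,a_d>0$, and $\lambda>0$
\STATE set $\hat L_0=0$
\FOR{$t=1$ to $T$}
\STATE draw independent $Z_i\sim\lap(\lambda a_i)$ and play the minimizer $x_t$ of $\ip{x}{\hat L_{t-1}+Z}$ over $\X$
\STATE with full information, set $\hat\ell_t=\ell_t$
\STATE with semi-bandit feedback, simulate step 3 with fresh noise until each $j\in x_t$ has reappeared; set $\hat\ell_{t,j}=K_j\ell_{t,j}$, where $K_j$ is the index of the first simulation containing $j$; set $\hat\ell_{t,j}=0$ for $j\notin x_t$
\STATE set $\hat L_t=\hat L_{t-1}+\hat\ell_t$
\ENDFOR
\end{algorithmic}
\end{algorithm}

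Step 5 is the geometric resampling of~\cite{NB16}. It uses at most $d$ simulations per round in expectation.

\paragraph{Guarding long ties.}
In a constrained family, each item has its own threshold, and crossing it may replace many items at once. Consider two disjoint routes of $k$ edges. Independent noise of scale $\lambda$ separates their costs by about $\lambda\sqrt k$, whereas one round can move them apart by $k$. This is the source of the extra factor.

We observe that the rate of ties between two actions can be computed by conditioning at \emph{any one} item on which they differ. It therefore suffices that each tie involving $\Delta$ items contains one item whose noise has scale at least $\lambda\Delta$. We call that item a guard. In a matroid every tie involves two items. Two tied paths differ along one interval of depths, so we place the largest scale at the middle depth, half of it at the quarter depths, and so on. This adds only a factor $\log k$ to the total scale on a path.

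\paragraph{Defeating every perturbation.}
Noise that is widely spread makes FTPL slow to follow a good action. Against noise that is not, we use two disjoint groups of items, each supporting exponentially many actions. We arrange that the best perturbed cost in a group fluctuates no more than the noise on a \emph{single} item, although it is a sum of $k$ terms. The two groups are then often nearly tied, and alternating losses make FTPL choose the wrong one. The small fluctuations are an instance of superconcentration, familiar from Derrida's random energy model~\cite{Der81,Cha14}.

\paragraph{Other sources.}
The smoothed-potential view of FTPL is due to Abernethy, Lee, Sinha and Tewari~\cite{ALST14}, and Cohen and Hazan~\cite{CH15} used it for combinatorial families. Single-item thresholds appear in the isolation lemma~\cite{MVV87} and in the hazard-rate analysis of bandits~\cite{ALT15}. The link between privacy and regret is developed in~\cite{AJLMT19}, and one-shot perturbation is used for private spanning trees in~\cite{PRWZ25}. Exponential weights over $\X$ was shown to be suboptimal in~\cite{ABL14}.

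\section{Preliminaries on Perturbed Minimizers}\label{sec:prelim}

We discard items that belong to no action. The law $\lap(\lambda)$ has density $f_\lambda(z)=e^{-|z|/\lambda}/(2\lambda)$. Its distribution function $F_\lambda$ satisfies
\begin{equation}\label{eq:hazard}
f_\lambda(z)\le F_\lambda(z)/\lambda\qquad\text{for all }z.
\end{equation}

Let $Z$ have independent coordinates $Z_i\sim\lap(\lambda a_i)$. For $L\in\R^d$, let $X(L)$ be the almost surely unique minimizer of $\ip{x}{L+Z}$ over $\X$, and put
\[
\Phi(L)=\E\min_{x\in\X}\ip{x}{L+Z},\qquad p(L)=\E X(L).
\]
The function $\Phi$ is concave and $\nabla\Phi=p$. Each $x\in\X$ is the unique minimizer near the cost vector $\one-2x$, so every $p_j(L)$ is positive.

\begin{definition}
Distinct $x,x'\in\X$ are \emph{neighbors} if, for some $y\in\R^d$, they are the only minimizers of $\ip{\cdot}{y}$ over $\X$.
\end{definition}

\begin{definition}[Guards]\label{def:guard}
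The scales $a$ \emph{guard $\X$ with multiplicity $b$} if for every $x\in\X$ and $j\in x$ there is a set $\Gamma(x,j)\subseteq x$ of at most $b$ items with the following property. For each neighbor $x'$ of $x$ with $j\notin x'$, some $i\in\Gamma(x,j)\setminus x'$ satisfies $a_i\ge|x\triangle x'|$.
\end{definition}

\section{Stability of the One-Shot Minimizer}\label{sec:stability}

We now show that guarded noise has no more curvature than an entropy regularizer on the item marginals.

\begin{theorem}\label{thm:stable}
Suppose $a$ guards $\X$ with multiplicity $b$. Then $\Phi$ is twice continuously differentiable, and $H(L):=-\nabla^2\Phi(L)$ satisfies
\[
0\preceq H(L)\preceq\frac b\lambda\diag(p(L))\qquad\text{for every }L.
\]
\end{theorem}

The proof rests on the next lemma, in which $\omega_{xx'}$ is the rate of ties between $x$ and $x'$.

\begin{lemma}\label{lm:ties}
The function $\Phi$ is twice continuously differentiable. For each $L$ there are weights $\omega_{xx'}=\omega_{x'x}\ge0$, zero unless $x$ and $x'$ are neighbors, such that
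\begin{gather}
H(L)=\sum_{\{x,x'\}}\omega_{xx'}(x-x')(x-x')^\top,\label{eq:hess}\\
\sum_{x':\,i\notin x'}\omega_{xx'}\le\frac{\P(X(L)=x)}{\lambda a_i}\qquad\text{for all }x\in\X\text{ and }i\in x.\label{eq:charge}
\end{gather}
\end{lemma}

We first derive the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Positive semidefiniteness follows from \eqref{eq:hess}. By Cauchy--Schwarz, $\ip{v}{x-x'}^2\le|x\triangle x'|\sum_{j\in x\triangle x'}v_j^2$. Assign each term $v_j^2$ to whichever of $x,x'$ contains $j$. Definition~\ref{def:guard} and \eqref{eq:charge} then give
\begin{align*}
v^\top Hv&\le\sum_x\sum_{j\in x}v_j^2\sum_{x':\,j\notin x'}\omega_{xx'}|x\triangle x'|
\le\sum_x\sum_{j\in x}v_j^2\sum_{i\in\Gamma(x,j)}a_i\sum_{x':\,i\notin x'}\omega_{xx'}\\
&\le\frac b\lambda\sum_x\P(X(L)=x)\sum_{j\in x}v_j^2=\frac b\lambda\sum_jp_j(L)v_j^2.\qedhere
\end{align*}
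\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:ties}]
Let $\rho$ be the density of $Z$, and let $W_{xx'}$ be the set of cost vectors for which $x$ and $x'$ are the only minimizers. This set lies in the hyperplane orthogonal to $x-x'$. With $\sigma$ denoting surface measure on that hyperplane, define
\[
\omega_{xx'}=\frac1{\|x-x'\|_2}\int_{W_{xx'}}\rho(y-L)\,d\sigma(y).
\]

Fix an item $i$. If $i$ belongs to every action, then $p$ does not depend on $L_i$, so the $i$th column of \eqref{eq:hess} holds trivially, as does \eqref{eq:charge}. Otherwise write $y=L+Z$ and condition on $Z_{-i}$. Let $x^1$ be the best action containing $i$, and let $x^0$ be the best action avoiding $i$. Both are almost surely unique and depend only on $y_{-i}$. Put
\[
\theta=\sum_{j\ne i}(x^0_j-x^1_j)y_j-L_i.
\]
Then $X(L)=x^1$ if $Z_i<\theta$, and $X(L)=x^0$ if $Z_i>\theta$. Writing $f,F$ for the density and distribution function of $Z_i$, we obtain
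\begin{equation}\label{eq:column}
p(L)=\E\big[x^0+(x^1-x^0)F(\theta)\big],\qquad
-\frac{\partial p}{\partial L_i}=\E\big[(x^1-x^0)f(\theta)\big].
\end{equation}
The derivative is continuous in $L$ by dominated convergence, because $f$ is bounded and continuous and $x^0,x^1$ are almost surely locally constant. This proves the smoothness claim.

Now let $i\in x\setminus x'$. Deleting coordinate $i$ maps $W_{xx'}$ bijectively onto the set of $y_{-i}$ for which $x^1=x$ and $x^0=x'$ uniquely. The inverse map sets $y_i=L_i+\theta$, and $dy_{-i}=d\sigma/\|x-x'\|_2$. Hence
\begin{equation}\label{eq:anyitem}
\omega_{xx'}=\E\big[f(\theta)\,1\{x^1=x,\ x^0=x'\}\big].
\end{equation}
Substituting \eqref{eq:anyitem} in \eqref{eq:column} gives the $i$th column of \eqref{eq:hess}. Summing \eqref{eq:anyitem} over $x'$ and using \eqref{eq:hazard} gives
\[
\sum_{x':\,i\notin x'}\omega_{xx'}=\E\big[f(\theta)1\{x^1=x\}\big]\le\frac{\E\big[F(\theta)1\{x^1=x\}\big]}{\lambda a_i}=\frac{\P(X(L)=x)}{\lambda a_i}.\qedhere
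\]
\end{proof}

Semi-bandit loss estimates can be very large, so we need a version of Theorem~\ref{thm:stable} for steps of any length. Its proof is in the appendix.

\begin{lemma}\label{lm:step}
Under the assumption of Theorem~\ref{thm:stable}, for all $L\in\R^d$ and $v\in[0,\infty)^d$,
\[
\Phi(L)+\ip{p(L)}{v}-\Phi(L+v)\le\frac b{2\lambda}\sum_jp_j(L)v_j^2.
\]
\end{lemma}

\section{Regret of Guarded Perturbations}\label{sec:regret}

We bound the regret for arbitrary guarding scales, and then choose the scales for matroids and for paths.

\begin{theorem}\label{thm:regret}
Suppose $a$ guards $\X$ with multiplicity $b$. Put $\alpha=\max_{x\in\X}\ip{a}{x}$ and $Q=\alpha\log(e\|a\|_1/\alpha)$. Then Algorithm~\ref{algo:ftpl} satisfies:
\begin{enumerate}
\item[(a)] $\Reg\le\sqrt{2bQkT}$ with full information, for $\lambda=\sqrt{bkT/(2Q)}$;
\item[(b)] $\Reg\le2\sqrt{bQdT}$ with semi-bandit feedback, for $\lambda=\sqrt{bdT/Q}$.
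\end{enumerate}
\end{theorem}

\begin{proof}
Write $Z_i=\lambda a_i\zeta_i$, so that $|\zeta_i|$ is standard exponential. For $u=\log(\|a\|_1/\alpha)\ge0$,
\[
-\Phi(0)\le\lambda\,\E\Big[\alpha u+\sum_ia_i(|\zeta_i|-u)_+\Big]=\lambda\big(\alpha u+\|a\|_1e^{-u}\big)=\lambda Q.
\]
Let $x^*$ be a best action in hindsight and let $p_t=p(\hat L_{t-1})$. Since $\E Z=0$, we have $\Phi(\hat L_T)\le\ip{x^*}{\hat L_T}$. Summing Lemma~\ref{lm:step} over the rounds gives
\begin{equation}\label{eq:master}
\sum_t\ip{p_t}{\hat\ell_t}-\ip{x^*}{\hat L_T}\le\lambda Q+\frac b{2\lambda}\sum_t\sum_jp_{t,j}\hat\ell_{t,j}^{\,2}.
\end{equation}

With full information, the left side is the regret and each inner sum is at most $k$. This proves (a).

With semi-bandit feedback, condition on the past. Item $j$ is played with probability $p_{t,j}$, and $K_j$ is then geometric with mean $1/p_{t,j}$ and second moment at most $2/p_{t,j}^2$. So $\hat\ell_t$ has conditional mean $\ell_t$, and the left side of \eqref{eq:master} has expectation $\Reg$. Each inner sum has expectation at most $2d$, which proves (b).
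\end{proof}

If all neighbors differ in at most $\Delta$ items, we may take $a_i=\Delta$, $\Gamma(x,j)=\{j\}$ and $b=1$. Then $Q=\Delta k\log(ed/k)$, which gives the following.

\begin{corollary}\label{cor:delta}
If all neighbors in $\X$ differ in at most $\Delta$ items, then Algorithm~\ref{algo:ftpl} attains regret $k\sqrt{2\Delta T\log(ed/k)}$ with full information and $2\sqrt{\Delta kdT\log(ed/k)}$ with semi-bandit feedback.
\end{corollary}

The trivial choice $\Delta=2k$ recovers the rates of~\cite{NB16}.

\subsection{Matroids}

We use the symmetric exchange property~\cite{Bru69}: for bases $x,x'$ and $i\in x\setminus x'$, there is $j\in x'\setminus x$ such that both $x-i+j$ and $x'+i-j$ are bases.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Suppose $x$ and $x'$ are the only minimizers of some cost vector. The two exchanged bases have the same total cost as $x$ and $x'$, so both are minimizers. Hence $x'=x-i+j$. Apply Corollary~\ref{cor:delta} with $\Delta=2$.
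\end{proof}

\subsection{Shortest paths}

Let $\dep(v)$ be the number of edges in a longest path from the source to $v$. An edge $(u,v)$ \emph{covers} the integers in $(\dep(u),\dep(v)]$, and it covers at least one. Along any source--sink path, each of $1,\dots,k$ is covered by exactly one edge. Let $\pi(l)$ be the largest power of two dividing $l$, and set
\begin{equation}\label{eq:ruler}
a_i=4\max\{\pi(l):\text{edge $i$ covers }l\},\qquad b=1+\lfloor\log_2k\rfloor.
\end{equation}

\begin{lemma}\label{lm:paths}
The scales \eqref{eq:ruler} guard the family of paths with multiplicity $b$, and $\ip{a}{x}\le4kb$ for every path $x$.
\end{lemma}

\begin{proof}
For each of the $b$ powers $2^r\le k$, at most $k/2^r$ integers $l\in[k]$ have $\pi(l)=2^r$. So $\ip{a}{x}\le4\sum_{l\le k}\pi(l)\le4kb$.

For $j\in x$, let $l_j$ be the depth of the head of $j$. Let $\Gamma(x,j)$ consist of the edges of $x$ that cover some $l$ with $|l-l_j|<\pi(l)$. Integers with $\pi(l)=2^r$ are at least $2^{r+1}$ apart, so each $r$ contributes at most one such $l$. Thus $|\Gamma(x,j)|\le b$.

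Let $x'$ be a neighbor of $x$ with $j\notin x'$. The two paths visit their common vertices in the same order, and these vertices cut both into segments. Under a cost vector for which $x$ and $x'$ are the only minimizers, corresponding segments have equal cost. If the paths differed on two segments, exchanging just one would give a third minimizer. So they differ on a single segment, from $u$ to $v$ say, and share no edge there.

Put $I=(\dep(u),\dep(v)]\cap\mathbb Z$. Then $l_j\in I$ and $|x\triangle x'|\le2|I|$. Let $l$ maximize $\pi$ over $I$. The integers $l\pm\pi(l)$ are multiples of $2\pi(l)$, so neither lies in $I$. Hence $|I|<2\pi(l)$ and $|l-l_j|<\pi(l)$. The edge $i$ of $x$ that covers $l$ therefore belongs to $\Gamma(x,j)\setminus x'$, and $a_i\ge4\pi(l)\ge|x\triangle x'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Every edge lies on a path, so $\|a\|_1\le d\alpha$ and $Q\le4kb\log(ed)$. Apply Theorem~\ref{thm:regret}, using $b\le\log_2(2k)$.
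\end{proof}

\section{A Lower Bound for All Perturbations}\label{sec:lower}

Throughout this section $k\ge200$ is even and $d\ge k^{40}$. Put $h=k/2$ and $N=d-h$, so that $N\ge k^{39}$. The items are $[N]$ together with a set $D$ of $h$ further items.

A \emph{side} is a set $A\subseteq[N]$ with a \emph{handicap} $g_i\in[0,3]$ for each $i\in A$ and a collection of $k$-subsets of $A$, called its \emph{words}. We require that some word has handicap zero on all its items. For $y\in\R^N$, the \emph{score} of a word $x$ is $\sum_{i\in x}(y_i+g_i)$, and $m_A(y)$ is the least score of a word. A \emph{gadget} is a pair $(A,B)$ of disjoint sides, and its \emph{support} is $A\cup B$.

Call $y$ \emph{tame} if at least half of its entries are at most $1$ and fewer than $h$ of them are negative.

\begin{definition}\label{def:balanced}
A nonempty finite collection of gadgets is \emph{$w$-balanced} if
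\begin{enumerate}
\item[(i)] the supports of any two gadgets share fewer than $h$ items, and
\item[(ii)] for every tame $y$, at least half of the gadgets satisfy $|m_A(y)-m_B(y)|\le w$.
\end{enumerate}
Its \emph{family} consists of all words of all gadgets, together with the \emph{anchors} $D\cup U$, where $U$ ranges over the $h$-subsets of $[N]$.
\end{definition}

Theorem~\ref{thm:lower} follows from two lemmas.

\begin{lemma}\label{lm:attack}
Let $\X$ be the family of a $w$-balanced collection, where $0<w\le k$. If $T$ is a multiple of $4$ and $T\ge400k/w$, then every perturbed-leader algorithm on $\X$ has $\Reg\ge\frac1{256}k^{3/2}\sqrt{T/w}$ on some loss sequence.
\end{lemma}

\begin{lemma}\label{lm:exist}
Let $r=\lfloor\frac1{20}\log_2N\rfloor$. There is a $(22/r)$-balanced collection. There is also a $12\sqrt k$-balanced collection of at most $N^2$ gadgets in which every side is a $k\times k$ array of items, whose words are all the sets with one item from each row.
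\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the families of the two collections. Use only the first $T'=4\lfloor T/4\rfloor$ rounds, and set the remaining losses to zero. Since $T'\ge T/2\ge2k\log d$, we have $T'\ge400k/w$ for both values of $w$. Also $w\le k$ in both cases, and $r$ is within a constant factor of $\log d$. Lemma~\ref{lm:attack} gives the two bounds. To minimize over the second family, take the row minima in each side, take the $h$ cheapest items of $[N]$ for the anchors, and compare the results.
\end{proof}

\subsection{Two adversaries}

\begin{proof}[Proof of Lemma~\ref{lm:attack}]
Set $R=\sqrt{kT/w}$ and $W=wR$. The assumptions give $R\le T/20$ and $k\le W\le kR$. For $z\in\R^d$, let $\mu(z)$ be the $\lceil N/2\rceil$th smallest of $z_1,\dots,z_N$. Call $z$ \emph{flat} if fewer than $h$ of these entries are below $\mu(z)-R$. In that case the vector
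\begin{equation}\label{eq:normalize}
y=\big(1+(z_i-\mu(z))/R\big)_{i\in[N]}
\end{equation}
is tame. In each of the two cases below we use random losses, independent of the algorithm's seed. A fixed loss sequence is then obtained by averaging.

\medskip\noindent\emph{Case 1: $\sum_t\P(Z_t\text{ is not flat})\ge T/8$.}
Choose a uniformly random anchor $x^*=D\cup U$. In each round, give loss $0$ to its items and $R/T$ to all others. Then $x^*$ has no loss, and the algorithm pays $(R/T)|x^*\setminus x_t|$ in round $t$.

Suppose $Z_t=z$ is not flat, and let $V=\{i\in[N]:z_i\ge\mu(z)\}$. The entries of $L_{t-1}$ lie in $[0,R]$. So at least $h$ items of $[N]$ have perturbed cost below $\mu(z)$, while those in $V$ have perturbed cost at least $\mu(z)$. If $x_t$ is an anchor, it therefore avoids $V$. If it is not an anchor, it avoids $D$. Either way, $|x^*\setminus x_t|\ge|U\cap V|$. Since $|V|\ge N/2$, this has expectation at least $k/4$ given $z$. The expected regret is thus at least
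\[
\frac RT\cdot\frac k4\cdot\frac T8=\frac1{32}k^{3/2}\sqrt{T/w}.
\]

\noindent\emph{Case 2: $\sum_t\P(Z_t\text{ is not flat})<T/8$.}
Choose a uniformly random gadget $(A,B)$ and an independent $\xi$ uniform on $[-2W,2W]$. Let $o$ be the indicator vector of the items outside $A\cup B$, and let $v=\frac12(\one_A-\one_B)$.

In the first $T/2$ rounds use a constant loss vector. It equals $1$ outside $A\cup B$, and its total over these rounds is
\[
Rg_i+2W/k\quad\text{for }i\in A,\qquad Rg_i+(2W+\xi)/k\quad\text{for }i\in B.
\]
These totals lie in $[0,7R]\subseteq[0,T/2]$, so the losses are valid. Let $x^*$ be a word of handicap zero, taken from $A$ if $\xi\ge0$ and from $B$ otherwise. Its items have the smallest loss of all items. As every action has exactly $k$ items, the algorithm pays at least as much as $x^*$ in these rounds.

Split the remaining rounds into $T/4$ consecutive pairs $(t-1,t)$. For each pair draw a fresh uniform sign $s$, and set
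\[
\ell_{t-1}=\tfrac12(\one+o)+sv,\qquad \ell_t=\tfrac12(\one+o)-sv.
\]
The word $x^*$ pays exactly $k$ over the pair. The action $x_{t-1}$ is independent of $s$, so its expected loss is at least $k/2$.

For round $t$, fix all randomness except $s$, and let $x^+,x^-$ be the actions played when $s=1$ and $s=-1$. They minimize $\ip{x}{\theta+v}$ and $\ip{x}{\theta-v}$, where $\theta=L_{t-2}+\frac12(\one+o)+Z_t$. Averaged over $s$, the loss in round $t$ is $k/2+\mathcal E$, with
\begin{equation}\label{eq:excess}
\mathcal E=\tfrac14\ip{x^++x^-}{o}+\tfrac12\ip{x^--x^+}{v}.
\end{equation}
Both terms are nonnegative. For the second, add the inequalities $\ip{x^+-x^-}{\theta+v}\le0$ and $\ip{x^--x^+}{\theta-v}\le0$.

Suppose $Z_t$ is flat, and define $y$ from it by \eqref{eq:normalize}. For a common constant $c_0$, the minimum of $\ip{x}{\theta\pm v}$ is
\[
c_0+Rm_A(y)\pm k/2\ \text{ over the words of }A,\qquad
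c_0+Rm_B(y)+\xi\mp k/2\ \text{ over the words of }B.
\]
We claim that $\mathcal E\ge k/8$ whenever
\begin{equation}\label{eq:neartie}
|R(m_A(y)-m_B(y))-\xi|<k.
\end{equation}
If $x^+$ or $x^-$ is not a word of this gadget, then it has at least $h$ items outside $A\cup B$, by Definition~\ref{def:balanced}(i) or because it contains $D$. The first term of \eqref{eq:excess} is then at least $k/8$. Otherwise \eqref{eq:neartie} forces $x^+\subseteq B$ and $x^-\subseteq A$, and the second term equals $k/2$. This proves the claim.

Given a flat $Z_t$, the gadget satisfies $|m_A(y)-m_B(y)|\le w$ with probability at least $1/2$. When it does, the interval of values of $\xi$ satisfying \eqref{eq:neartie} lies in $[-2W,2W]$ and has probability $k/(2W)$. Summed over the second rounds of the pairs, the probability that $Z_t$ is flat is at least $T/4-T/8$. The expected regret is therefore at least
\[
\frac T8\cdot\frac12\cdot\frac k{2W}\cdot\frac k8=\frac1{256}k^{3/2}\sqrt{T/w}.\qedhere
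\]
\end{proof}

\subsection{Constructing balanced gadgets}

A \emph{template} consists of at most $N^{1/4}/2$ \emph{cells} with handicaps in $[0,3]$, and a possibly random collection of $k$-sets of cells, one of which has handicap zero. Filling the cells with independent uniform items of $[N]$ gives a side, unless an item is repeated. The least score $m(y)$ is defined even when items repeat, by summing over cells.

We say that the template has \emph{spread} $w_0$ if, for every $y\in[0,\infty)^N$ with at least half its entries at most $1$, there is a number $s\le3k$ such that
\begin{equation}\label{eq:spread}
\P\big(s-w_0\le m(y)\le s\big)\ge15/16.
\end{equation}
This condition concerns one $y$ at a time, whereas the perturbation may be designed for the family. A union bound, given in the appendix, bridges the two.

\begin{lemma}\label{lm:net}
If a template has spread $w_0\in[1/\log_2N,\,k]$, then there is a $2w_0$-balanced collection of at most $N^2$ gadgets whose sides are fillings of that template.
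\end{lemma}

The template with small spread has \emph{levels} $j=0,1,\dots,J$, where
\[
J=kr+k+6,\qquad n=2^{r+9}k.
\]
Level $j$ is a $k\times n$ array of cells, each with handicap $j/(kr)\le3$. It has $2^j$ independent random words, each formed by taking one uniform cell from every row. The number of cells is
\[
(J+1)kn\le3\cdot2^9k^3r2^r\le\tfrac12k^54^r\le\tfrac12N^{5/39+1/10}\le\tfrac12N^{1/4}.
\]
Each level has twice as many words as the one before, and its words carry an additional handicap $1/r$. This keeps the expected number of words below a given score growing at a fixed exponential rate, whatever $y$ is.

\begin{lemma}\label{lm:rem}
This template has spread $11/r$.
\end{lemma}

\begin{proof}
Multiply all scores by $r$. Let $S_t$ be a sum of $t$ independent uniformly chosen entries of $ry$. Each summand is nonnegative and is at most $r$ with probability at least $1/2$. A word of level $j$ has score distributed as $j+S_k$. Counting words with multiplicity, the expected number with score at most $s$ is
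\[
\Lambda(s)=\E\,\Psi(s-S_k),\qquad\text{where }\Psi(u)=\sum_{j=0}^J2^j1\{j\le u\}.
\]
Directly from the definition,
\begin{equation}\label{eq:psi}
\Psi(u-1)\le\tfrac12\Psi(u)\ \text{ for }u\le J,\qquad \Psi(u+1)+1\le2(\Psi(u)+1)\ \text{ for all }u.
\end{equation}
Since $\P(S_k\le kr)\ge2^{-k}$, we have $\Lambda(J)\ge2^{-k}2^{k+6}=64$. The function $\Lambda$ is right-continuous and vanishes on negative arguments, so there is a least $s_0$ with $\Lambda(s_0)\ge64$, and $s_0\le J$. Write $\Lambda_0=\Lambda(s_0)$.

For $s<s_0$, the first part of \eqref{eq:psi} gives $\Lambda(s-11)\le2^{-11}\Lambda(s)<1/32$. By Markov's inequality, the least score is below $s_0-11$ with probability at most $1/32$.

Next let $Y$ count the words with score at most $s_0$, so that $\E Y=\Lambda_0$. Different levels are independent. Two of the words drawn at level $j$ use the same cell in exactly $t$ rows with probability at most $\binom kt n^{-t}$. Given $t=0$, their scores are independent. Given $t\ge1$, drop the shared cells from the second word, which can only lower its score. Both words then count toward $Y$ with probability at most
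\[
\P(j+S_k\le s_0)\,\P(j+S_{k-t}\le s_0).
\]
Adding $t$ independent summands, each at most $r$ with probability at least $1/2$, and then using the second part of \eqref{eq:psi}, we get
\[
2^j\,\P(j+S_{k-t}\le s_0)\le2^t\,2^j\,\P(j+S_k\le s_0+tr)\le2^t\Lambda(s_0+tr)\le2^{t(r+1)}(\Lambda_0+1).
\]
Summing the covariances over pairs of words and over levels yields
\[
\Var Y\le\Lambda_0+2\Lambda_0^2\sum_{t\ge1}\binom kt\Big(\frac{2^{r+1}}n\Big)^t
=\Lambda_0+2\Lambda_0^2\Big[\Big(1+\frac1{256k}\Big)^k-1\Big]\le\frac{\Lambda_0^2}{32}.
\]
By Chebyshev's inequality, $\P(Y=0)\le1/32$. The least score thus lies in $[s_0-11,s_0]$ with probability at least $15/16$. Dividing by $r$ gives \eqref{eq:spread} with $s=s_0/r\le3k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:exist}]
The first collection comes from Lemmas~\ref{lm:net} and~\ref{lm:rem}.

For the second, take a $k\times k$ array with zero handicaps, whose words are all choices of one cell per row. Then $m(y)$ is the sum of $k$ independent row minima. Except with probability $k2^{-k}$, all of them lie in $[0,1]$. The sum of the minima truncated at $1$ has mean at most $k$ and variance at most $k/4$. It is therefore within $3\sqrt k$ of its mean except with probability $1/36$. So this template has spread $6\sqrt k$, and Lemma~\ref{lm:net} applies.
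\end{proof}

\section{Discussion}\label{sec:discussion}

The stability of one-shot top-$k$ selection extends to any family whose ties can be guarded cheaply, and there it gives nearly optimal regret. For general families no perturbation that is independent of the losses can do as well as mirror descent. This answers the full-information question of~\cite{NB16} for the algorithms of Definition~\ref{def:ftpl}.

Several related questions are not answered here. Theorem~\ref{thm:lower} does not cover noise whose law adapts to the observed losses, and we prove no lower bound for semi-bandit feedback. For families with a polynomial-time optimization routine, the worst-case exponent of $k$ lies between $5/4$ and $3/2$. We also do not know whether the factor $\log k$ for paths is needed, or whether some perturbation is nearly optimal for perfect matchings.

\appendix
\section{Technical Proofs}\label{sec:technical}

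\begin{proof}[Proof of Lemma~\ref{lm:step}]
Write $\kappa=b/\lambda$, $p=p(L)$ and $V=\sum_jp_jv_j^2$. For $t\in[0,1]$ put $q(t)=p(L+tv)$ and $H_t=H(L+tv)$. Then $q'(t)=-H_tv$, and
\[
G(t):=\ip{p-q(t)}{v}=\int_0^tv^\top H_uv\,du\ge0.
\]
The quantity to be bounded is $\int_0^1G(t)\,dt$.

By Theorem~\ref{thm:stable}, the matrix $M=\diag(q)^{-1/2}H_t\diag(q)^{-1/2}$ satisfies $0\preceq M\preceq\kappa I$, so $M^2\preceq\kappa M$. With square roots taken coordinatewise, this gives
\[
\Big\|\frac d{dt}\sqrt{q(t)}\Big\|_2^2=\frac14\sum_j\frac{(H_tv)_j^2}{q_j(t)}\le\frac\kappa4\,v^\top H_tv.
\]
By Cauchy--Schwarz in time, $\|\sqrt p-\sqrt{q(t)}\|_2^2\le\kappa tG(t)/4$. We also have $p_j-q_j\le2\sqrt{p_j}(\sqrt{p_j}-\sqrt{q_j})$ and $v\ge0$, so
\[
G(t)\le2\sqrt V\,\|\sqrt p-\sqrt{q(t)}\|_2\le\sqrt{\kappa tVG(t)}.
\]
Hence $G(t)\le\kappa tV$, and integrating completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:net}]
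For a tame $y$, let $O$ be the set of its negative entries. Define $\bar y$ by clipping each entry to $[0,4k]$ and rounding down to a multiple of $w_0/k$. Then $\bar y$ is nonnegative and at least half its entries are at most $1$. Each coordinate has at most $4k^2\log_2N+2\le N$ possible states, so there are at most $N^N$ pairs $(O,\bar y)$.

Draw $N^2$ independent gadgets, each from two independent realizations of the template. A gadget has $\nu\le N^{1/4}$ cells. Fix $(O,\bar y)$, and let $s\le3k$ be the number that \eqref{eq:spread} provides for $\bar y$. Call a gadget \emph{good} for this pair if its cells hold distinct items, none of them in $O$, and both $m_A(\bar y)$ and $m_B(\bar y)$ lie in $[s-w_0,s]$. A gadget is good with probability at least
\[
\frac78-\frac{\nu^2}N-\frac{\nu h}N\ge\frac34.
\]
By Hoeffding's inequality, fewer than half the gadgets are good with probability at most $e^{-N^2/8}$. The probability that this happens for some pair $(O,\bar y)$ is at most $N^Ne^{-N^2/8}<1/4$.

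For two given gadgets, the probability that $h$ cells of the second hold items of the first is at most $\binom\nu h(\nu/N)^h\le N^{-h/2}$. The probability that this happens for some two gadgets is at most $N^{4-h/2}<1/4$.

Fix an outcome in which neither event occurs, and discard the gadgets with a repeated item. Condition (i) of Definition~\ref{def:balanced} holds. No good gadget was discarded, so for each pair $(O,\bar y)$ at least half of the remaining gadgets are good.

To verify (ii), let $y$ be tame and take a gadget that is good for $(O,\bar y)$. On its support $y\ge\bar y$, so $m_A(y)\ge s-w_0$. An entry clipped at $4k$ has $\bar y_i\ge4k-1>3k$. The word attaining $m_A(\bar y)\le s\le3k$ therefore contains no such entry, and its score under $y$ is at most $s+w_0$. The same holds for $B$. Hence $|m_A(y)-m_B(y)|\le2w_0$.
\end{proof}

\end{document}
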